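# The Arthur parameters of a representation form an interval, with an application to all theta lifts of tempered representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let π be a representation of Arthur type of a p-adic symplectic, split odd special orthogonal, or even orthogonal group. We prove that the Arthur parameters whose packets contain π form a full interval in an explicit order of Bruhat type. We then list and count the packets containing any tempered representation. We do the same for every nonzero theta lift of a tempered representation of $\mathrm{Sp}_{2n}$ to an even orthogonal group. In particular, we prove the case of the counting conjecture of Hazeltine, Kumar and Tung that they left open.

## 1. Introduction

Let $F$ be a p-adic field. Let $G$ be $\mathrm{Sp}_{2n}(F)$, split $\mathrm{SO}_{2n+1}(F)$, or $\mathrm O(V)$ with $\dim V$ even. For an irreducible representation π, put $\Psi(\pi)=\{\psi:\pi\in\Pi_\psi\}$. By Mœglin's reduction (see [At3, §2]) it suffices to treat representations and parameters of good parity, and we assume good parity throughout.

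### 1.1. Previous results

- Atobe [At3] and Hazeltine–Liu–Lo [HLL1, HLL2] found operators that generate $\Psi(\pi)$ from any one member. This gives algorithms for listing it. By [HLL1, HLL2], it has distinguished extremal members $\psi^{\min}(\pi)$ and $\psi^{\max}(\pi)$. The structure of the other members is raised as a question in [HLLZ, §1].
- Hazeltine–Kumar–Tung [HKT1] computed $|\Psi(\pi)|$ for tempered π with integral support. When half-integers occur, they obtain a lower bound.
- In [HKT2] they study $|\Psi(\theta(\pi))|$, where π is a tempered representation of $\mathrm{Sp}_{2n}(F)$ and $\theta(\pi)$ is its first occurrence in the going-up tower. Their main theorem gives recursions in six of seven cases. The seventh is their Conjecture 4.12.

Theorem A below describes $\Psi(\pi)$ for every π of Arthur type. Theorem B removes the integrality assumption of [HKT1]. Theorem C treats both towers and all ranks, gives the set of parameters as well as its size, and settles the conjecture.

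### 1.2. The interval theorem

Fix a self-dual cuspidal representation ρ. To a summand $\rho\otimes S_a\otimes S_b$ of ψ attach the point
$$(B,A)=\left(\tfrac{a-b}2,\ \tfrac{a+b}2-1\right)\in(\tfrac\delta2+\mathbb Z)^2 .$$
Here $\delta\in\{0,1\}$ depends only on ρ and $G$. The indices $k,t$ always lie in $\frac\delta2+\mathbb Z$.

Let $\Lambda_\psi(k)$ be the weakly increasing list of the numbers $B$, taken over the summands with $|B|\le k\le A$. The multiplicity of $(B,A)$ is the multiplicity of $B$ in $\Lambda_\psi(A)$ minus its multiplicity in $\Lambda_\psi(A+1)$. So the lists determine the ρ-part of ψ. A family of lists $\Lambda(k)$ with entries in $[-k,k]$, almost all empty, arises in this way exactly when
$$\Lambda(k),\text{ with its entries }\pm k\text{ removed, is a submultiset of }\Lambda(k-1).\tag{1}$$

For two lists, $\le$ means equal length and entrywise inequality. Write $\psi\le\psi'$ if $\Lambda_\psi(k)\le\Lambda_{\psi'}(k)$ for all ρ and $k$.

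**Theorem A.** *If $\psi_1\le\psi\le\psi_2$, then $\Pi_{\psi_1}\cap\Pi_{\psi_2}\subset\Pi_\psi$. For every π of Arthur type,*
$$\Psi(\pi)=\{\psi:\ \psi^{\min}(\pi)\le\psi\le\psi^{\max}(\pi)\}.$$

The set $\Psi(\pi)$ is a product over ρ, so we describe one factor at a time.

### 1.3. Tempered representations

Let π be tempered. Let $m_k$ be the multiplicity of $\rho\otimes S_{2k+1}$ in its parameter. When $m_k>0$, let $\varepsilon_k$ be the sign that π attaches to this summand.

For $0\le t\le k$, call $[t,k]$ a *run* if $m_t,\dots,m_k>0$, the signs $\varepsilon_t,\dots,\varepsilon_k$ alternate, and $m_j$ is odd for $t<j<k$. Define $\beta_k$ as follows.

- Put $\beta_k=-k$ if $[\frac\delta2,k]$ is a run, $m_j$ is odd for all $\frac\delta2\le j<k$, and, when $\delta=1$, also $\varepsilon_{1/2}=-1$.
- Otherwise let $\beta_k$ be the least $t$ for which $[t,k]$ is a run. If $m_k=0$, put $\beta_k=k$.

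Write $\langle x\rangle_k$ for the list $(x,k,\dots,k)$ of length $m_k$, which is empty if $m_k=0$. Write $\mathbf 1(P)$ for the indicator of a statement $P$, and put
$$\lambda_k=\mathbf 1(k\ge1\text{ and }[k-1,k]\text{ is a run}),\quad \omega_k=\mathbf 1(m_k\text{ odd},\ m_k\ge3),\quad g_k=\mathbf 1(\beta_k<0).$$

**Theorem B.** *The ρ-parts of the members of $\Psi(\pi)$ are exactly those with $\langle\beta_k\rangle_k\le\Lambda(k)\le\langle k\rangle_k$ for all $k$. Their number is the eventual value of $N_k$, where $N_k=1$ for $k<0$ and*
$$N_k=(1+\lambda_k+g_k)N_{k-1}+\lambda_k\omega_{k-1}(N_{k-1}-N_{k-2}).\tag{2}$$

For $\delta=0$ this recovers the count in [HKT1].

### 1.4. Theta lifts

Let π be a tempered representation of $\mathrm{Sp}_{2n}(F)$. As in [HKT2], let $\theta^\eta_{-\alpha}(\pi)$ be its lift to the orthogonal group of the space of dimension $2n+1+\alpha$ in the tower of sign η. Let $\chi_V,\chi_W$ be the usual characters. The Adams parameter attached to ψ is
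$$\psi_\alpha=\chi_W\chi_V^{-1}\psi\oplus\chi_W\otimes S_1\otimes S_\alpha .$$

For $\alpha\le1$, a nonzero lift is tempered with known parameter [AG], so Theorem B applies. Assume therefore that $\alpha=2c+1$ with $c\ge1$. Use the notation of §1.3 with $\rho=\chi_V$, so $\delta=0$, **after multiplying every $\varepsilon_k$ by η**.

List the signs in increasing order of $k$, repeating $\varepsilon_k$ exactly $m_k$ times, as $e_1,e_2,\dots$. Put
$$w_i=\sum_{j\le i}(-1)^{j-1}e_j,\quad n_k=\sum_{j\le k}m_j,\quad L_k=-\min_{0\le i\le n_k}w_i,\quad M_k=\max_{0\le i\le n_k}w_i.\tag{3}$$
As explained in §5, $\sigma=\theta^\eta_{-\alpha}(\pi)$ is nonzero exactly when $L_c\le c$. It is then a first occurrence exactly when $L_{c-1}=c$. Define $g'_k=\mathbf 1(k>c\text{ and }L_k=k)$ and
$$\beta'_k=\begin{cases}-k&g'_k=1,\\ \max(\beta_k,-c)&g'_k=0,\end{cases}\qquad
\gamma=\begin{cases}-c&L_{c-1}<c,\\ c&L_{c-1}=c,\ m_{c-1}\text{ odd},\\ c-1&L_{c-1}=c,\ m_{c-1}\text{ even}.\end{cases}$$

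**Theorem C.** *Suppose $\sigma\ne0$. The factors of $\Psi(\sigma)$ away from $\chi_W$ are the twists of those of $\Psi(\pi)$ away from $\chi_V$. The $\chi_W$-parts of the members of $\Psi(\sigma)$ are exactly those with*
$$\langle\beta'_k\rangle_k\le\Lambda(k)\le\langle k\rangle_k\quad(k\ne c),\qquad(-c,\langle\beta_c\rangle_c)\le\Lambda(c)\le(\gamma,\langle c\rangle_c).\tag{4}$$
*Their number is the eventual value of $N'_k$. For $k\ge c+2$, this sequence satisfies (2) with $g'_k$ in place of $g_k$. To give its initial values, put*
$$N=N_{c-1},\quad Y=N_{c-1}-N_{c-2},\quad m=m_{c-1},\quad\lambda=\lambda_{c+1},$$
$$X_0=2N+\mathbf 1(m\ge2)Y,\qquad X_1=2N+\mathbf 1(m\ge4)Y.$$

**(I)** *If $L_{c-1}<c$, then $N'_c=N_c$ and $N'_{c+1}=N_{c+1}+2g'_{c+1}N_c-g_{c+1}N$.*

**(II)** *If $L_{c-1}=c$ and $\lambda_c=0$, then $N'_c=X_0+\mathbf 1(m\text{ odd})N$ and*
$$N'_{c+1}=\begin{cases}3N'_c+\mathbf 1(m_c>0)X_0&g'_{c+1}=1,\\(1+\lambda)N'_c&g'_{c+1}=0.\end{cases}$$

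**(III)** *If $L_{c-1}=c$ and $\lambda_c=1$, then $N'_c=X_0+X_1$ and*
$$N'_{c+1}=(1+\lambda)N'_c+\lambda\big(\mathbf 1(m_c\text{ odd})N+\omega_cX_1\big).$$

**Corollary D.**

1. *Conjecture 4.12 of [HKT2] holds, with blocks counted as in the product formula of [HKT1] (see §6.2). Hence so does their Conjecture 1.3.*
2. *Let $\alpha\ge3$ and $\sigma\neq0$. If $L_{c-1}<c$, $L_{c+1}\le c$ and $M_{c+1}\le c+1$, then $\Psi(\sigma)=\{\psi_\alpha:\psi\in\Psi(\pi)\}$. In every other case, some member of $\Psi(\sigma)$ has no summand $\chi_W\otimes S_1\otimes S_\alpha$.*

The method is to insert doubled test segments into an extended multi-segment. They mark certain unit squares of the $(B,A)$-plane. An operator applies exactly when all the squares of its rectangle are marked, and it does not affect the marks elsewhere.

## 2. The results we use

We write extended multi-segments in the coordinates of Bošnjak–Stadler [BS]. Fix ρ and δ.

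For a point $p=(B,A)$, put $a(p)=A+B+1$ and $b(p)=A-B+1$. Call $p$ *real* if $a,b\ge1$, a *phantom* if $a=0<b$, and *empty* if $b=0<a$. Let $d$ denote the $\ell^1$-distance.

Write $p\prec q$ if both coordinates of $p$ are strictly smaller than those of $q$. Write $p\subset q$ if $B_q\le B_p$ and $A_p\le A_q$. Two points that are incomparable for $\prec$ are nested, and then $d(p,q)=|b(p)-b(q)|$.

A *word* is a sequence of *rows* $(p_i,\mu_i)$, with $p_i$ real and with integer *labels* $\mu_i\equiv b(p_i)\pmod2$. Its order must be *admissible*, meaning that $p_i\prec p_j$ implies $i<j$. An extended multi-segment $\{([A_i,B_i]_\rho,l_i,\eta_i)\}$ corresponds to the word with
$$\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\eta_i(b_i-2l_i).$$
Under this substitution the usual operators (see [HKT2, §3] and [HLL1]) read as follows.

**Exchange.** Two adjacent nested rows may be swapped. The smaller keeps its label $x$, and the label μ of the larger becomes $s_x(\mu)=2x-\mu$. Ties between equal points are broken by a fixed rule. Exchanges satisfy the Coxeter relations, because $s_{s_x(y)}=s_xs_ys_x$. So the labels depend only on the order reached. We identify words that differ by exchanges.

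**Union-intersection ($ui$).** Let $r=(B_1,A_1)\prec r'=(B_2,A_2)$ be adjacent, with $\mu_r-\mu_{r'}=s\,d(r,r')$ and $s=\pm1$. Replace these rows by
$$\big((B_1,A_2),\ \mu_r+s(A_2-A_1)\big),\qquad\big((B_2,A_1),\ \mu_{r'}+s(A_2-A_1)\big).\tag{5}$$
If the second point is empty, its label is $0$. In that case delete it and negate all later labels.

**Duality.** Order the word so that $B$ is weakly increasing. Reverse the order, and replace $B$ by $-B$ and μ by $\delta-\mu$. When $\delta=0$ there is also a global sign, depending only on the parity of the number of rows. Call the result $\widehat E$.

**Partial dual.** Let $\delta=1$. Suppose that, in a $B$-increasing order, the first row with $B>0$ is $p=(\frac12,A)$ with label $-b(p)$. Then $dual^+$ replaces $p$ by $(-\frac12,A)$ and keeps the other points. We will not need its effect on labels.

We use the following five results.

**(F1)** [At1, Theorems 3.3, 3.6, 4.4; HLL2, Theorem 1.1]. The members of $\Pi_\psi$ correspond bijectively to the families $(E_\rho)$ of *nonzero* words with the points of ψ, subject to one sign condition determined by $G$. A word is nonzero if and only if both conditions below hold.

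- (N1) In every admissible order, $|\mu_i|\le b(p_i)$ and $|\mu_i-\mu_{i+1}|\le d(p_i,p_{i+1})$.
- (N2) In some $B$-increasing order, $|\mu_i-\delta|\le a(p_i)$. For a nonzero word this holds in every such order.

**(F2)** [HLL1, Theorems 1.4, 1.7; HLL2, Theorem 1.2 and §1]. Two such families give the same representation if and only if $E_\rho\sim E'_\rho$ for all ρ. Here $\sim$ is the equivalence relation generated by $ui$, $dual\circ ui\circ dual$ and $dual^+$, which preserve nonvanishing. Every member of $\Psi(\pi)$ is reached from $\psi^{\max}$, and leads to $\psi^{\min}$, by the *lowering operators* $ui$, $(dual\circ ui\circ dual)^{-1}$ and $dual^+$.

**(F3)** [At1, Theorem 6.2]. Duality corresponds to the Aubert involution. It therefore preserves nonvanishing and $\sim$.

**(F4)** [At3, Definition 3.4, Theorem 3.5]. Put a phantom with label δ in front of a nonzero word $E$; when $\delta=0$, this negates the other labels. Make exchanges, and apply (5) to the phantom and its right neighbour, assuming the hypothesis of (5) holds. The result is a nonzero word equivalent to $E$.

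**(F5)** [At2, Theorem 4.4]. Let $E$ be nonzero and τ real. Insert two consecutive copies of $(\tau,\mu)$ at a fixed admissible place. The number of μ giving a nonzero word is the length of the unitary induction $u_\rho(a(\tau),b(\tau))\rtimes\pi(E)$. In particular, it is positive and depends only on τ and the class of $E$.

The sources prove (F3)–(F5) for symplectic and odd orthogonal groups. We use them only as statements about words, and every nonzero word occurs for a symplectic group. To see this, take ρ two-dimensional of the appropriate type, and add one quadratic character to fix the determinant and the sign.

## 3. Test rows

Call two consecutive copies of a row a *doubled row*. A row that passes a doubled row is reflected twice in the same number or not at all, so it keeps its label.

**Lemma 1.** *Let $E^\tau$ be obtained from a word $E$ by inserting a doubled row at the point τ. Then $E^\tau$ is nonzero if and only if $E$ is nonzero and the inequalities of (N1), (N2) involving τ hold in the orders where the two copies are consecutive.*

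*Proof.* In those orders, the old rows have the same labels as in $E$.

Suppose $E^\tau$ is nonzero, and let $r,r'$ be adjacent in an order of $E$. We can insert the doubled row without separating them, unless $r\prec\tau\prec r'$. In that case $d(r,r')=d(r,\tau)+d(\tau,r')$, and the triangle inequality applies. So $E$ is nonzero.

For the converse, consider an order in which the copies are separated. The rows between them are nested with τ, so either copy can be moved to the other. This proves all the inequalities that involve no row between the copies.

Let $r$ lie between the copies, and move both copies next to it. One more exchange makes them consecutive and shows that $|\mu_r-\mu|\le d(r,\tau)$, for the label μ of either copy. If $r$ is larger than τ, this gives $|\mu_r|\le b(r)$. If $r$ is smaller, its label is as in $E$.

Finally, let $r,r'$ be adjacent rows between the copies. If both are larger or both are smaller than τ, moving a copy past both preserves $|\mu_r-\mu_{r'}|$. Otherwise, move a copy between them by passing the smaller one, and use $d(r,r')=d(r,\tau)+d(\tau,r')$. ∎

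A *rectangle* is a set $Q=[B_1,B_2]\times[A_1,A_2]$ with lattice corners and nonempty interior, contained in the region $a,b\ge0$. We name its corners SW, SE, NW, NE, with $B$ horizontal. Its lattice points are real, except that SW may be a phantom and SE may be empty. The *cells* are the unit rectangles
$$\kappa(k,t)=[t,t+1]\times[k-1,k],\qquad -k\le t\le k-1.$$

Let $E$ be nonzero. A *$Q$-slot* is a gap, possibly at an end, in an admissible order of $E$, such that all rows $\prec\mathrm{NE}$ are on its left and all rows $\succ\mathrm{SW}$ are on its right. Any lattice point τ of $Q$ can be inserted there. Define a nonempty set $J(\tau)$ as follows.

- If τ is real, $J(\tau)$ is the set of μ for which inserting the doubled row $(\tau,\mu)$ at the slot gives a nonzero word.
- If τ is empty, $J(\tau)=\{0\}$.
- If τ is a phantom, $J(\tau)$ consists of the label that $(\tau,\delta)$ acquires when exchanged from the front to the slot.

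By (N1), if a row at the point τ is adjacent to the slot, then $J(\tau)$ consists of the label of that row.

**Lemma 2.** *Every cell κ has a slot. Changing the slot transforms the sets $J$ of its four corners by one common isometry of $\mathbb Z$.*

*Proof.* Let $z$ be the centre of κ. Slots correspond to linear extensions of $\prec$ on the rows together with $z$. Any two linear extensions are connected by swaps of adjacent incomparable elements.

A swap of two rows does not change the sets $J$. A row incomparable with $z$ either contains all four corners or is contained in all four. In the first case, passing it changes nothing. In the second case no corner is empty, and all four sets are reflected in the label of that row. ∎

The following definition is therefore independent of the slot.

**Definition.** A cell is *positive* for $E$ if $J(\mathrm{SW})\cap J(\mathrm{NE})=\emptyset$. It is *negative* if $J(\mathrm{NW})\cap J(\mathrm{SE})=\emptyset$.

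**Lemma 3.** *A cell is positive for $E$ if and only if its mirror image under $B\mapsto-B$ is negative for $\widehat E$.*

*Proof.* For $\kappa(k,t)$, use a $B$-increasing order and the slot between the rows with $B\le t$ and those with $B\ge t+1$. Inserting a doubled corner keeps the order $B$-increasing. By (F3), duality transforms the sets $J$ of the real corners by $\mu\mapsto\delta-\mu$, up to a common sign when $\delta=0$.

A phantom corner is contained in every row before this slot, so its set is $\{\delta\}$. Its mirror image is empty and has the set $\{0\}$. So the same rule holds for all four corners. ∎

**Lemma 4.** *Fix a $Q$-slot, a lattice point $\tau_0\in Q$ and $\mu\in J(\tau_0)$. There is a function $f$ on the lattice points of $Q$ such that $f(\tau_0)=\mu$, $f(\tau)\in J(\tau)$ for all τ, and $|f(\tau)-f(\tau')|=1$ whenever $d(\tau,\tau')=1$.*

*Proof.* By (F5), we can successively insert doubled rows at all real lattice points of $Q$, keeping the word nonzero. Start with $(\tau_0,\mu)$ if $\tau_0$ is real. Put all the new rows at the slot, in an admissible order among themselves. Their labels $f(\tau)$ do not depend on that order, and they lie in $J(\tau)$ by Lemma 1. At a non-real corner, let $f$ be the unique element of $J$.

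Two real lattice neighbours are nested, so they can be made adjacent. Then (N1) and parity show that their labels differ by exactly $1$. A real neighbour of an empty corner has $b=1$, so its label is $\pm1$.

For a phantom corner, apply Lemma 2 to the cell of $Q$ containing it, and move the slot to the front of the word. There the phantom has label δ. A real neighbour τ has $a(\tau)=1$, and every row with smaller $B$ contains τ. So (N2) and parity give $J(\tau)\subset\{\delta\pm1\}$. An empty neighbour occurs only for $\delta=1$, and its label is $0$. ∎

Call $Q$ *open* in $E$ if its NE corner $r'$ is a row, its SW corner $r$ is a row or a phantom, and no row lies in its interior. Then $r\prec r'$ is a covering relation, so $r$ and $r'$ are adjacent in some linear extension. The gap between them is a $Q$-slot, at which $J(r)=\{\mu_r\}$ and $J(r')=\{\mu_{r'}\}$.

Call $Q$ *tight* if $|\mu_r-\mu_{r'}|=d(r,r')$. In that case (5), together with (F4) if $r$ is a phantom, produces a word $E'\sim E$. We call this the *move along $Q$*. By (F1), $E'$ does not depend on the order used.

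**Proposition 5.**

1. *No cell is both positive and negative.*
2. *An open rectangle is tight if and only if all its cells are positive.*
3. *Let $E\to E'$ be the move along $Q$. Every cell of $Q$ is negative for $E'$. Any other cell is positive for $E'$ if and only if it is positive for $E$.*

*Proof.* (1) Choose $f$ on the cell as in Lemma 4. If $f(\mathrm{SW})\ne f(\mathrm{NE})$, then $f(\mathrm{NW})$ and $f(\mathrm{SE})$ both equal their average.

(2) Suppose $\mu_r-\mu_{r'}=s\,d(r,r')$. The only possible function in Lemma 4 is $f(\tau)=\mu_r-s\,d(r,\tau)$. Hence $J(\tau)=\{f(\tau)\}$ for all τ, and every cell is positive.

Conversely, suppose every cell is positive, and choose any $f$. On each cell, $f(\mathrm{NE})-f(\mathrm{SW})=\pm2$. So $f$ has the same increment along its four edges, oriented north or east. Neighbouring cells share an edge, so this increment is constant on $Q$. Thus $Q$ is tight.

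(3) In $E'$, the gap just after the new NW row is a $Q$-slot. By (5), the sets $J(\mathrm{NW})$ and $J(\mathrm{SE})$ there are singletons at distance $d(\mathrm{NW},\mathrm{SE})$. As in (2), this determines $f$, and every cell of $Q$ is negative.

Now let $\kappa\not\subset Q$ have centre $z$. The relation $r\prec r'$ remains a covering relation when $z$ is adjoined. So we may choose a linear extension in which $r,r'$ are adjacent and $z$ lies elsewhere. If κ has a phantom corner, then $z$ is minimal: no real point precedes it, and a phantom $r\prec z$ would be that corner, forcing $\kappa\subset Q$. In this case put $z$ first.

Perform the move in this order. The position of $z$ is a κ-slot both before and after the move.

If we first insert a doubled real corner $(\tau,\mu)$ of κ at $z$, the same move is still possible. It has the same effect on the old rows, and it replaces μ by $\iota(\mu)$ for an isometry ι. This isometry is composed of the sign changes in the move and at most one reflection. The reflection occurs when a phantom $r$ contained in the corners of κ passes $z$. Thus ι is the same for all corners, and it fixes δ when $z$ is first.

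Moves preserve nonvanishing, so $\iota J_E(\tau)\subset J_{E'}(\tau)$. By (F5) the two sets have the same size, so they are equal. Equality also holds for a phantom corner, where both sets are $\{\delta\}$. The claim follows. ∎

## 4. Proof of Theorem A

For a parameter or a word, define the rank function
$$R(k,t)=\#\{\text{entries of }\Lambda(k)\text{ that are }\le t\}.$$
When the lists have equal lengths, $\psi\le\psi'$ means that $R_\psi\ge R_{\psi'}$ on all cells $\kappa(k,t)$. A move along $Q$ preserves the lengths and adds to $R$ the indicator function of the cells of $Q$. On cells, put
$$R_E^+=R_E+\mathbf 1(\text{positive for }E),\qquad R_E^-=R_E-\mathbf 1(\text{negative for }E).$$

**Lemma 6.** *Every lowering operator is a move. The functions $R_E^\pm$ depend only on the class of $E$.*

*Proof.* The operator $ui$ is a move by definition.

For $dual^+$, take $Q=[-\frac12,\frac12]\times[-\frac12,A]$. Its phantom corner has label $1$ and its NE corner has label $-A-\frac12$, so $Q$ is open and tight. The move and $dual^+$ give equivalent words with the same points. They agree by (F1).

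Suppose $E''=dual\circ ui\circ dual(E)$. Then $\widehat E\to\widehat{E''}$ is a move along some rectangle. The mirror image $Q$ of this rectangle is open in $E''$. Its cells are positive for $E''$, by Proposition 5(3) and Lemma 3. So $Q$ is tight, and by (F1) the move along $Q$ takes $E''$ to $E$.

By Proposition 5, moves preserve $R^+$. Hence $R^+$ is an invariant of the class, by (F2). Finally,
$$R_{\widehat E}(k,-t-1)=|\Lambda_E(k)|-R_E(k,t),$$
so Lemma 3 and (F3) give the assertion for $R^-$. ∎

The next lemma adapts the usual rank-matrix argument for the Bruhat order.

**Lemma 7.** *Suppose the lists of ψ and $E$ have equal lengths, and $D=R_\psi-R_E$ is nonnegative and not zero. Then there is a rectangle, open in $E$, on whose cells $D>0$.*

*Proof.* The function $D(k,t)$ vanishes unless $(k,t)$ indexes a cell. For a real point $(B,A)$, its multiplicity in ψ minus its multiplicity in $E$ is
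$$D(A,B)-D(A,B-1)-D(A+1,B)+D(A+1,B-1).\tag{6}$$
Take $(k_0,t_0)$ lexicographically least with $D>0$. The point $r=(t_0,k_0-1)$ is a phantom or, by (6), a row of $E$.

Choose $t_1$ maximal such that $D(k_0,t)>0$ for $t_0\le t\le t_1$. Then choose $k_1$ maximal such that $D(k,t)>0$ for these $t$ and for $k_0\le k\le k_1$. There is $t_2\in[t_0,t_1]$ with $D(k_1+1,t_2)=0$.

Sum (6) over $t_2<B\le t_1+1$ and $k_0\le A\le k_1$. All these points are real, and the sum is
$$-D(k_0,t_2)-D(k_1+1,t_1+1)<0.$$
So one of them is a row $r'$ of $E$. We have $D>0$ on the rectangle with corners $r$ and $r'$. If a row lies in its interior, replace $r'$ by that row and repeat. ∎

Let $\Psi(E)$ be the set of parameters of the words equivalent to $E$.

**Theorem 8.** *Every $\psi\in\Psi(E)$ has lists of the same lengths as $E$ and satisfies $R_E^-\le R_\psi\le R_E^+$. Conversely, a parameter with these lengths belongs to $\Psi(E)$ if*
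$$R_E\le R_\psi\le R_E^+\qquad\text{or}\qquad R_E^-\le R_\psi\le R_E.$$

*Proof.* The first assertion follows from Lemma 6.

Suppose $R_E\le R_\psi\le R_E^+$ and $R_\psi\ne R_E$. All cells of the rectangle given by Lemma 7 are positive, so it is tight by Proposition 5. The move gives $E'\sim E$ with $R_{E'}\le R_\psi\le R^+_E=R^+_{E'}$. Induction on the sum of $R_\psi-R_E$ over all cells shows that $\psi\in\Psi(E)$. The other case follows by duality. ∎

*Proof of Theorem A.* Let $\pi\in\Pi_{\psi_1}\cap\Pi_{\psi_2}$ and $\psi_1\le\psi\le\psi_2$. For each ρ, let $E$ be the word of π with parameter $\psi_2$. Then
$$R_E\le R_\psi\le R_{\psi_1}\le R_E^+,$$
so $\pi\in\Pi_\psi$ by Theorem 8. By (F2) and Lemma 6, every member of $\Psi(\pi)$ lies between $\psi^{\min}$ and $\psi^{\max}$ in our order. This gives the second assertion. ∎

## 5. The sets in Theorems B and C

### 5.1. The walk

We use the walk (3) for both values of δ. Put
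$$W[t,k]=\{w_i:n_{t-1}\le i\le n_k\},$$
where $n_j=0$ for $j<0$. We call the $m_k$ steps belonging to $k$ *column $k$*.

Consecutive steps have opposite directions if their signs $e_i$ agree, and the same direction otherwise. So a nonempty column traverses one unit edge back and forth. This has three consequences.

- Each column increases the diameter of the visited set by at most $1$. In particular $L_k+M_k\le k+1-\frac\delta2$.
- For $0\le t\le k$, the set $W[t,k]$ has diameter $k-t+1$ if and only if $[t,k]$ is a run.
- For $k>0$, we have $g_k=1$ if and only if $L_k=k+1-\frac\delta2$, or $\delta=0$ and $M_k=k+1$.

The tempered word $E_0$ consists of the *singletons* $((k,k),\varepsilon_k)$, each repeated $m_k$ times. To a further row $(\tau,\mu)$ standing after exactly $i$ singletons, attach the interval with integer endpoints
$$K=\left[\frac{\nu-b(\tau)}2,\ \frac{\nu+b(\tau)}2\right],\qquad\nu=(-1)^i\mu+2w_i.$$
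Exchanging the row with a singleton that it contains does not change $K$. The inequality $|\mu|\le b(\tau)$ says that $w_i\in K$.

For an adjacent singleton contained in τ, with label $e$, the inequality $|\mu-e|\le b(\tau)-1$ says that both μ and $2e-\mu$ have absolute value at most $b(\tau)$. Any other singleton is at distance at least $b(\tau)+1$ from τ, so it imposes nothing new. Thus, for $\tau=(B,A)$, these inequalities together say that
$$K\supset W[B,A].\tag{7}$$

### 5.2. The tempered word

By Lemma 1, the set $J(\tau)$ for $E_0$ corresponds to the intervals $K$ of length $b(\tau)$ satisfying (7) and (N2). Condition (N2) is automatic for $B\ge0$. For $B<0$ it reads
$$K\supset[\tfrac\delta2+B,\ \tfrac\delta2-B].\tag{8}$$
This description is also correct for a phantom, whose interval is the one in (8). It is correct for an empty point too, whose interval is the single point $w_i$.

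Consequently $\kappa(k,t)$ is positive if and only if no interval of length $k-t$ contains $W[t,k]$ and, when $t<0$, also $[\frac\delta2+t,\frac\delta2-t]$. For $t\ge0$, this says that $[t,k]$ is a run. For $t<0$, it says that
$$\max(M_k,\tfrac\delta2-t)+\max(L_k,-\tfrac\delta2-t)>k-t.$$
Here $L_k+M_k\le k-t$ and $-2t\le k-t$. So the inequality holds exactly when $L_k>k-\frac\delta2$ or $M_k>k+\frac\delta2$, that is, when $g_k=1$. In all cases,
$$\kappa(k,t)\text{ is positive for }E_0\iff t\ge\beta_k.\tag{9}$$
Since $R_{E_0}$ vanishes on cells, Theorem 8 gives the set described in Theorem B.

### 5.3. The word of the lift

Let $\delta=0$ and $H=(-c,c)$. Let $E_1$ be the row $(H,1)$ followed by $E_0$. The interval of $H$ is $K_H=[-c,c+1]$. By (7), $E_1$ is nonzero exactly when $L_c\le c$. In that case
$$L_k\le k\qquad\text{for all }k\ge c.\tag{10}$$

We use Bakić–Hanzer [BH, Theorem A], in the form recalled in [HKT2, §3.2]. It says that if $E_1$ is nonzero, then σ is nonzero and its $\chi_W$-word is $E_1$ with all labels multiplied by η. Its other words are those of π, twisted. A global sign does not affect which cells are positive or negative, so we may work with $E_1$. If instead $L_c=c+1$, the lift vanishes by the first occurrence formula [AG, Theorem 4.1].

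**Lemma 9.** *Assume $E_1$ is nonzero, and use a slot after $H$. Then $J(\tau)$, for $\tau=(B,A)$, corresponds to the intervals $K$ of length $b(\tau)$ that satisfy (7) and the following conditions.*

1. *If $A\le c$ and $B\ge-c$, then $K\subset K_H$, and (8) holds when $B<0$.*
2. *If $A\ge c$, then $\max K\ge1-B$ and $\min K\le B^*$. Here $B^*=B$ for $B\ge-c$, and $B^*=B+1$ for $B<-c$.*

*Proof.* Let τ be real and apply Lemma 1. The inequality between τ and $H$ is $|\nu-1|\le d(\tau,H)$, wherever they are adjacent. If $\tau\subset H$, it says that $K\subset K_H$.

If $\tau\supset H$, it says that $K\supset K_H$. Moving τ in front of $H$ then reflects $K$ about $\frac12$. The reflected interval still contains $K_H\supset W[0,c]$, so these orders add no condition in (N1).

If $B<-c$, then (N2) is tested in front of $H$. It says that $K\supset[1+B,1-B]$, which implies $K\supset K_H$. If $-c\le B<0$, then (N2) is (8).

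If $A\ge c$ and $B\ge-c$, then $d(\tau,H)=A+B$. The inequality with $H$ becomes $\min K\le B$ and $\max K\ge1-B$, and this implies (8) when $B<0$. The two rows can be made adjacent unless a singleton lies strictly between them. In that exceptional case $B\ge c+2$, and the two inequalities hold anyway, because $w_{n_{B-1}}\in K\cap[1-B,B]$ by (7) and (10).

Finally, the phantom $(-k,k-1)$ has interval $[-k,k]$ if $k\le c$, and $[1-k,1+k]$ if $k>c$. An empty point has interval $\{w_i\}$. By (10), these are the unique intervals satisfying the stated conditions. ∎

**Positive cells with $k\le c$.** The sets that $K$ must contain are those of §5.2, and they lie in $K_H$. Also $k-t\le2c$. So if an interval of length $k-t$ contains them, one such interval lies inside $K_H$. Hence the positive cells are again given by (9).

**Positive cells with $k>c$.** By Lemma 9, $\kappa(k,t)$ is positive if and only if
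$$\max\big(\max W[t,k],\,1-t\big)-\min\big(\min W[t,k],\,t^*\big)>k-t.\tag{11}$$
If $L_k=k$, then by (10) the walk reaches $-k$ in column $k$. So (11) holds for every $t$.

If $L_k<k$, consider the four differences that can occur in (11).

- The differences $1-t-\min W[t,k]$ and $1-t-t^*$ are at most $k-t$.
- The difference $\max W[t,k]-t^*$ exceeds $k-t$ exactly when $M_k=k+1$ and $t\ge-c$.
- The diameter of $W[t,k]$ exceeds $k-t$ exactly when $t\ge0$ and $[t,k]$ is a run.

Thus, at every level, $\kappa(k,t)$ is positive if and only if $t\ge\beta'_k$. On cells, $R_{E_1}$ is $1$ at level $c$ and $0$ elsewhere. So $R^+_{E_1}$ is the rank function of the lower lists in (4).

**Negative cells at level $c$.** The cell $\kappa(c,t)$ fails to be negative exactly when there are concentric allowed intervals $K$ for $(t,c)$ and $K'$ for $(t+1,c-1)$. The interval $K$ then extends $K'$ by $1$ at each end.

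Suppose $L_{c-1}<c$. For $t=-c$ we can take $K=K_H$ and $K'=[1-c,c]$. So $R^-_{E_1}(c,-c)=1$, and every $\psi\in\Psi(E_1)$ has $-c$ in $\Lambda_\psi(c)$.

Suppose $L_{c-1}=c$. For $t\le c-2$, the interval $K'$ contains $-c$, so $K\not\subset K_H$ and the cell is negative. For $t=c-1$ we have $K'=\{w_{n_{c-1}}\}$. If $m_{c-1}$ is odd, this point is $-c$ and the cell is negative. If $m_{c-1}$ is even, it is $1-c$. Then $K=[-c,2-c]$ is allowed, and the cell is not negative.

Let $\psi_0$ be the parameter given by the upper lists in (4); these lists satisfy (1). In every case we have shown that $R^-_{E_1}\le R_{\psi_0}\le R_{E_1}$, and that $R_\psi\ge R_{\psi_0}$ for all $\psi\in\Psi(E_1)$. By Theorem 8, $\psi_0\in\Psi(E_1)$. Applying Theorem 8 to the word with parameter $\psi_0$, and using Lemma 6, we get
$$\Psi(E_1)=\{\psi:\ R_{\psi_0}\le R_\psi\le R^+_{E_1}\},$$
where ψ ranges over parameters with the prescribed list lengths. This is (4).

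## 6. Counting

### 6.1. The recursions

Choose the lists in increasing order of $k$. Let $N_k$, respectively $N'_k$, be the number of choices through level $k$ in Theorem B, respectively Theorem C.

**Proof of (2).** We may assume $m_k>0$. Write $\Lambda(k-1)=\langle x\rangle_{k-1}$ and $\Lambda(k)=\langle y\rangle_k$. By (1), $y$ is $k$, or $-k$, or an entry of $\Lambda(k-1)$. The values $\pm k$ contribute $1+g_k$ choices. For the inherited values there are three cases.

- If $\lambda_k=0$, none is allowed.
- If $\lambda_k=1$ and $m_{k-1}$ is even, then $\beta_k=k-1$, and exactly one is allowed.
- If $\lambda_k=1$ and $m_{k-1}$ is odd, then $\beta_k\le\beta_{k-1}$, and all are allowed. There are two distinct values exactly when $\omega_{k-1}=1$ and $x\ne k-1$.

The number of earlier choices with $x\ne k-1$ is $N_{k-1}-N_{k-2}$. This proves (2) and completes the proof of Theorem B. ∎

For the lift, let $k\ge c+2$. By (10), $L_k=k$ holds if and only if $L_{k-1}=k-1$, $\lambda_k=1$ and $m_{k-1}$ is odd. So the same three cases hold for $\beta'$, and $N'_k$ satisfies the stated recursion. Below level $c$ the choices are those for π. It remains to count levels $c$ and $c+1$.

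**Case (I).** The list at level $c$ is a list for π with $-c$ adjoined, so $N'_c=N_c$. If $g_{c+1}=g'_{c+1}=0$, the choices at level $c+1$ are the same as for π.

If $g_{c+1}=1$, we lose the choice $-c-1$. We gain the choice $-c$, unless the list for π at level $c$ already contains it. That happens for $N$ earlier choices, so the count drops by $N$.

If $g'_{c+1}=1$, then columns $c$ and $c+1$ each reach a new minimum of the walk. Hence $\lambda=1$, $m_c$ is odd and $g_c=g_{c+1}=0$. All entries of the list for π at level $c$ were already allowed, and we gain exactly the two choices $-c$ and $-c-1$. The count rises by $2N_c$.

**Case (II).** Here $\beta_c=c$, so $\Lambda(c)=(x,c,\dots,c)$. The entry $x$ is $-c$, or an entry of $\Lambda(c-1)$, or, when $m$ is odd, $c$. The first two options give $X_0$ choices and the last gives $N$.

If $g'_{c+1}=1$, the first entry at level $c+1$ may be $\pm(c+1)$ or any entry of $\Lambda(c)$. This gives $3N'_c+\mathbf 1(m_c>0)X_0$. Otherwise $\beta'_{c+1}=c+1-\lambda$, which gives $(1+\lambda)N'_c$.

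**Case (III).** Here $m$ is even, since otherwise $L_c=c+1$. Thus $\beta_c=\gamma=c-1$. Column $c$ traverses the edge $[1-c,2-c]$, so $L_{c+1}=c$ and all $g'_k$ vanish.

Write $\Lambda(c)=(x,y,c,\dots,c)$, with $x\le c-1$ and $y\in\{c-1,c\}$. For $y=c$ there are $X_0$ choices, and $N$ of them have $x=c-1$. For $y=c-1$, one copy of $c-1$ in $\Lambda(c-1)$ is used up, which leaves $X_1$ choices.

If $\lambda=0$ or $m_c$ is even, each choice has $1+\lambda$ continuations. Otherwise $\beta'_{c+1}=c-1$. Each choice then has two continuations, and a third exactly when $\Lambda(c)$ contains both $c-1$ and $c$. This happens for $N+\omega_cX_1$ choices.

This completes the proof of Theorem C. ∎

### 6.2. Proof of Corollary D

Conjecture 4.12 of [HKT2] concerns exactly case (III), with their $H_{col}$ equal to $c-1$. We recall its statement.

The tempered word is cut, from left to right, into *blocks* $\mathcal B_1,\mathcal B_2,\dots$. These are maximal pieces with consecutive columns, alternating signs and odd multiplicities. Here $\mathcal B_1$ consists of columns $0,\dots,c-1$ without the last singleton, and $\mathcal B_2$ begins with that singleton. Let $\mathcal B_1'$ be $\mathcal B_1$ without its last column. Let $\mathcal B_2'$ and $\mathcal B_2''$ be $\mathcal B_2$ without its first column and without its first two columns. Note that $\mathcal B_2''$ is nonempty exactly when $\lambda=1$ and $m_c$ is odd.

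Write $q_i,q_1',q_2',q_2''$ for the corresponding packet counts, so that $q_1=N$ and $q_1'=N_{c-2}$. By [HKT1, Theorem 3.7], the count of a tempered word is the product of the counts of its blocks, where every block after the first is counted after a shift away from column $0$. We use the same convention. The conjectured count is
$$(q_1q_2+D+U)\prod_{i\ge3}q_i,\tag{12}$$
where
$$D=\begin{cases}q_1q_2+(q_1-q_1')q_2'&m=2,\\(2q_1-q_1')q_2&m\ge4,\end{cases}\qquad U=\mathbf 1(\mathcal B_2''\ne\emptyset)\,q_1(q_2'-q_2'').$$

Let $\Phi(u,v)$ be the eventual value of the recursion (2) for $k\ge c+2$, with all $g_k=0$ and with values $u,v$ at $c,c+1$. It is linear in $(u,v)$. Put $P=\prod_{i\ge3}q_i$. Apply Theorem B and the product formula to the shifted tails of the word that begin with $\mathcal B_2$, $\mathcal B_2'$ and $\mathcal B_2''$. This gives
$$\Phi(2,\,2+2\lambda+\lambda\omega_c)=q_2P,\qquad\Phi(1,\,1+\lambda)=q_2'P,\qquad\Phi(1,1)=q_2''P,$$
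the last when $\mathcal B_2''\ne\emptyset$. By case (III),
$$(N'_c,N'_{c+1})=X_1(2,\,2+2\lambda+\lambda\omega_c)+(X_0-X_1)(1,\,1+\lambda)+\mathbf 1(\mathcal B_2''\ne\emptyset)\,N\,(0,1).$$
The count is therefore
$$\big(X_1q_2+(X_0-X_1)q_2'+U\big)P.$$
If $m=2$, then $X_1=2q_1$ and $X_0-X_1=q_1-q_1'$. If $m\ge4$, then $X_0=X_1=3q_1-q_1'$. In both cases we obtain (12). This proves part (1).

For part (2), the three inequalities say that we are in case (I) with $g'_{c+1}=g_{c+1}=0$. Then $\beta'_k=\beta_k\ge0$ for all $k>c$, and (4) describes exactly the parameters $\psi_\alpha$.

If $L_{c-1}=c$, the parameter $\psi_0$ does not contain the point $H$. In the remaining cases $\beta'_{c+1}\le-c$. Take $\Lambda(c+1)=\langle-c\rangle_{c+1}$ and the upper lists of (4) at all other levels. This parameter lies in $\Psi(E_1)$ and does not contain $H$. ∎

**Remark.** The shift convention affects (12) only when $c=1$, and there it is necessary. Take $m_0=2$, $m_1=1$ and $\varepsilon_0\ne\varepsilon_1$, with no other columns. At the first occurrence in the going-up tower, $\Lambda(0)=(0,0)$ and $\Lambda(1)$ is one of $(-1,0)$, $(-1,1)$, $(0,0)$, $(0,1)$. So the count is $4$. Counting $\mathcal B_2$ without the shift would give $6$.
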